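# Disjoint boxes and Khintchine's theorem on flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of de Saxcé's Khintchine theorem for rational flag varieties, in full generality and with the same constants. The original proof rests on exponential mixing in an arithmetic quotient $G/\Gamma$. We replace this input by the disjointness of an explicit family of boxes and a comparison of volumes. No spectral theory and no ergodic theorem is used.

**Keywords:** flag varieties, Diophantine approximation, arithmetic groups.

## 1. Introduction

The purpose of this note is to show that Khintchine's theorem holds on a flag variety for the same reason as on the line: sufficiently many rational points keep away from one another.

Let $\mathbf G$ be a connected semisimple $\mathbb Q$-group, $\mathbf P$ a proper parabolic $\mathbb Q$-subgroup, and $X=\mathbf P\backslash\mathbf G$. Ordinary letters denote groups of real points, so that $X(\mathbb R)=P\backslash G$. Let $V$ be an irreducible rational representation generated by a rational vector $\mathbf e$ of highest weight $\chi$, whose line has stabilizer $\mathbf P$. The map $Pg\mapsto[g^{-1}\mathbf e]$ embeds $X$ in $\mathbb P(V)$. A rational basis of $V$, declared orthonormal, provides a lattice $V(\mathbb Z)$ and a norm. The *height* of $v\in X(\mathbb Q)$ is $H(v)=\|\mathbf v\|$, where $\mathbf v\in V(\mathbb Z)$ is a primitive vector representing $v$.

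*Throughout, $X$ carries the height $H$ and the Carnot–Carathéodory distance $d$, whose definition is recalled in §2.2. "Almost every" refers to Lebesgue measure on $X(\mathbb R)$.*

### 1.1. Main results

Choose a minimal parabolic $\mathbb Q$-subgroup $\mathbf B\subset\mathbf P$ and a maximal $\mathbb Q$-split torus $\mathbf T\subset\mathbf B$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $Y_1,\dots,Y_r$ the dual basis of $\operatorname{Lie}T$. Let $\rho$ be the sum of the positive roots, with multiplicities. Let $\theta\subset\{1,\dots,r\}$ index the simple roots of the Levi factor of $\mathbf P$. Put
$$
Y=-\sum_{i\notin\theta}Y_i,\qquad \beta=-\frac1{\chi(Y)},\qquad a=\min_{1\le i\le r}\frac{\rho(Y_i)}{\chi(Y_i)},
$$
where a ratio with zero denominator is $+\infty$. Let $b$ be the number of indices attaining the minimum.

The following are Théorèmes 1.1 and 1.2 of de Saxcé's memoir [Sa], in which $\beta,a,b$ are written $\beta_\chi(X),a_\chi,b_\chi$.

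**Theorem 1.1 (Almost sure exponent).** *The number $\beta$ is a positive rational, and for almost every $x\in X(\mathbb R)$,*
$$
\inf\{\sigma>0 : \exists c>0\ \ \forall v\in X(\mathbb Q),\ d(x,v)\ge cH(v)^{-\sigma}\}=\beta .
$$

This follows from the main theorem.

**Theorem 1.2 (Khintchine's theorem on $X$).** *Let $\psi:\mathbb R^+\to\mathbb R^+$ be non-increasing, and consider the inequality*
$$
d(x,v)\le H(v)^{-\beta}\psi(H(v)),\qquad v\in X(\mathbb Q), \tag{1}
$$
*and the integral*
$$
I(\psi)=\int_e^\infty\psi(u)^{a/\beta}(\log\log u)^{b-1}\,\frac{du}u .
$$

- *If $I(\psi)<\infty$, then (1) has finitely many solutions for almost every $x$.*
- *If $I(\psi)=\infty$, then (1) has infinitely many solutions for almost every $x$.*

For projective space this is Khintchine's theorem [Kh]. Spheres were treated by Kleinbock and Merrill [KMe], and quadrics by Fishman, Kleinbock, Merrill and Simmons [FKMS]. These two papers and [Sa] follow the method of Kleinbock and Margulis [KM], which is based on exponential decay of matrix coefficients. Kleinbock and de Saxcé [KS, §5] raised the question of an elementary proof for quadrics. More recently, Pfitscher [Pf1, Pf2] and Pfitscher and Yu [PY] have counted solutions on certain rank one varieties, using effective mixing and equidistribution. The memoir also has separate theorems on algebraic points and on submanifolds, which we do not discuss.

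### 1.2. Disjointness in place of mixing

Take $\mathbf e$ primitive in $V(\mathbb Z)$, and fix an arithmetic subgroup $\Gamma\subset\mathbf G(\mathbb Q)$ preserving $V(\mathbb Z)$. Put $\Omega=G/\Gamma$ and $g_t=\exp(tY)$. As in Dani's correspondence [Da] and its extension in [Sa], approximations to $x=Ps$ are read from the excursions of the orbit $g_ts\Gamma$.

The difficulty is to show that excursions at different times are nearly independent. We construct targets $A_k\subset\Omega$, each a finite union of disjoint boxes, whose Haar measures satisfy
$$
m(A_k\cap g_\tau A_{k'})\ll\big(m(A_k)+e^{-\tau/2}\big)\,m(A_{k'})\qquad(\tau\ge0).
$$
To prove this, we stretch the intersection in the direction expanded by $g_\tau$. The stretched set does not overlap itself, so its measure grows by a known factor. It also remains in the image under $g_\tau$ of a slight thickening of $A_{k'}$, so its measure is $O(m(A_{k'}))$.

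This removes four ingredients of the proof in [Sa]:

- the decay theorem in $L^2(\Omega)$, which is quoted there without proof;
- the smoothing of the targets and their Sobolev norms;
- the lower bound for cusp volumes through the Siegel property;
- the induction on the stratification that turns a short vector into an approximation.

Deriving quasi-independence from disjointness is the idea of Sullivan's proof for hyperbolic manifolds [Su], and thickening a set along an invariant foliation goes back to Margulis [Ma]. Gorodnik and Shah [GS] prove quasi-independence directly for another shrinking target problem. Zheng [Zh] uses disjoint neighbourhoods of rational elements, obtained with the help of mixing, to compute Hausdorff dimensions. What appears to be new here is §§3.2–3.3, which makes Sullivan's principle work in any rank and retains the factor $(\log\log u)^{b-1}$. Our treatment of the convergent case is the usual one, and is essentially that of [Sa].

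### 1.3. Classical facts

Besides the basic structure theory of parabolic and arithmetic subgroups [Bo, §§7, 11] and the facts needed to define $d$, we use three results.

**(A) Reduction theory** [Bo, §13 and Théorème 15.5]. Let $K$ be a maximal compact subgroup of $G$ whose Cartan involution inverts $T$. There are a real number $\tau_0$, a compact set $\omega\subset B$ and a finite set $\Xi\subset\mathbf G(\mathbb Q)$ such that
$$
G=K\,\exp\{h\in\operatorname{Lie}T:\alpha_i(h)\le\tau_0\text{ for all }i\}\,\omega\,\Xi\,\Gamma .
$$
The space $\Omega$ has finite volume.

**(B) Real approximation** [PR, Theorem 7.7]. The group $\mathbf G(\mathbb Q)$ is dense in $G$.

**(C) Haar measure on a product** [Kn, Theorem 8.32]. Let $G_1,G_2$ be closed subgroups of the unimodular group $G$. Suppose that $G_1\cap G_2$ is compact and that $G_1G_2$ is open and conull. Then a Haar measure of $G$ is the image, under multiplication, of the product of a left Haar measure on $G_1$ and a right Haar measure on $G_2$.

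We normalize the Haar measure $m_G$ so that it induces a probability measure $m$ on $\Omega$. A Borel subset of $\Omega$ or of $X(\mathbb R)$ is null exactly when its preimage in $G$ is null. The set $\mathbb N$ contains $0$.

## 2. A correspondence

We first introduce the diagonal elements that will position the boxes. We then express distance and height in terms of $g_t$.

### 2.1. Roots

**Lemma 2.1 (The minimizing roots).** *The numbers $\chi(Y_i)$ are non-negative rationals, not all zero. No index attaining the minimum $a$ belongs to $\theta$. In particular, $a$ and $\beta$ are positive rationals.*

*Proof.* The character $\chi$ is a rational combination of the roots. The number $\chi(Y_i)$ is the largest eigenvalue of the traceless diagonalizable operator $Y_i$ on $V$. It is therefore non-negative, and it vanishes only if $Y_i$ acts trivially. If all $Y_i$ acted trivially, so would all root spaces, contradicting $\operatorname{Stab}[\mathbf e]=\mathbf P\ne\mathbf G$.

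Write $\rho-a\chi=\sum c_i\alpha_i$. Then $c_i=\rho(Y_i)-a\chi(Y_i)\ge0$. If $j$ attains the minimum, then $c_j=0$. For a Weyl-invariant inner product, distinct simple roots have non-positive product, so
$$
\langle\rho,\alpha_j\rangle-a\langle\chi,\alpha_j\rangle\le0 .
$$
The reflection in $\alpha_j$ permutes the positive roots not proportional to $\alpha_j$, preserving multiplicities. Hence $\langle\rho,\alpha_j\rangle>0$, and so $\langle\chi,\alpha_j\rangle>0$. But for $j\in\theta$ this reflection is represented in $P$, and thus fixes $\chi$. Therefore $j\notin\theta$. ∎

Number the roots so that the minimizing indices are $1,\dots,b$. The numbers $\kappa_i=a\chi(Y_i)/\rho(Y_i)$ equal $1$ for $i\le b$, and lie in $[0,1)$ for $i>b$. For $n\in\mathbb Z^r$ put
$$
z^n=\exp\Big(-\sum_i\frac{n_i}{\rho(Y_i)}Y_i\Big).
$$
Then
$$
g_t\mathbf e=e^{-t/\beta}\mathbf e,\qquad z^n\mathbf e=\exp\Big(-\frac1a\sum_i\kappa_in_i\Big)\mathbf e. \tag{2}
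$$
For $n\in\mathbb N^r$ write $|n|=\sum n_i$, so that $\rho(\log z^n)=-|n|$. We view $\mathbb N^b$ inside $\mathbb N^r$ by appending zeros.

The Lie algebra $\mathfrak p$ of $P$ is the sum of the eigenspaces of $\operatorname{ad}Y$ with non-positive eigenvalue. Let $\mathfrak u$ be the sum of the other eigenspaces. Then $U=\exp\mathfrak u$ is the unipotent group opposite to $P$. We have $U\cap P=\{1\}$, and $UP$ is open and conull in $G$. Let $\mu$ be a Haar measure on $U$.

Give $\mathfrak u$ a Euclidean norm for which the root spaces are orthogonal. Let $U_0=U_0^{-1}$ be the exponential of an open ball centred at $0$. Its radius will be fixed in Lemma 3.2. For $n\in\mathbb N^b$, $\tau\ge|n|$ and Borel $E\subset U$, we have
$$
U_0\subset z^nU_0z^{-n}\subset g_\tau U_0g_{-\tau}, \tag{3}
$$
$$
\mu(z^nEz^{-n})=e^{|n|}\mu(E). \tag{4}
$$
Indeed, on the root space of $-\alpha$ in $\mathfrak u$, the operators $\operatorname{Ad}z^n$ and $\operatorname{Ad}g_\tau$ are scalars with logarithms
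$$
\sum_{i\le b}n_i\frac{\alpha(Y_i)}{\rho(Y_i)}\qquad\text{and}\qquad\tau\sum_{i\notin\theta}\alpha(Y_i).
$$
Since $\rho(Y_i)\ge1$, Lemma 2.1 gives (3). It also shows that the negative roots not occurring in $\mathfrak u$ vanish on $Y_1,\dots,Y_b$. Summing the first expression over all positive roots, with multiplicities, therefore gives (4).

### 2.2. Distance and height

Let $\mathfrak m_1$ be the eigenspace of $\operatorname{ad}Y$ for the eigenvalue $1$. As for any standard parabolic grading, it generates the Lie algebra $\mathfrak u$ [ČS, §3.2]. The subspace $(\mathfrak p+\mathfrak m_1)/\mathfrak p$ is $P$-invariant and defines a $G$-invariant distribution on $X(\mathbb R)$.

Fix a Riemannian metric on the compact manifold $X(\mathbb R)$. The distance $d(x,y)$ is the infimum of the lengths of paths from $x$ to $y$ tangent to this distribution. By Chow's theorem, a distance defined in this way from a bracket-generating distribution induces the manifold topology [Gr, §0.4]. Each element of $G$ preserves the distribution, so by compactness it acts by a bi-Lipschitz map. We write $\mathcal B(x,R)$ for open balls.

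**Lemma 2.2 (Correspondence).** *Let $s\in G$ and $x=Ps$. There is $C\ge1$ such that, for all large $t$,*
$$
\mathcal B(x,C^{-1}e^{-t})\subset PU_0g_ts\subset\mathcal B(x,Ce^{-t}).
$$
*Moreover, every rational point $v\in PU_0g_ts$ satisfies*
$$
H(v)\asymp e^{t/\beta}\|g_ts\mathbf v\|.
$$
*The constants may depend on $s$ and $U_0$, but not on $t$ or $v$.*

*Proof.* For the inclusions we may take $s=1$, since $s$ is bi-Lipschitz. In the chart $u\mapsto Pu$, the distribution becomes the right-invariant distribution on $U$ defined by $\mathfrak m_1$. Let $d_U$ be the associated right-invariant Carnot–Carathéodory distance. Short paths from the identity stay in a compact part of the chart, so $d$ and $d_U$ are comparable near the identity.

The set $U_0$ lies between two $d_U$-balls centred at $1$. The automorphism $u\mapsto g_{-t}ug_t$ multiplies $d_U$ by $e^{-t}$. Since $PU_0g_t=P(g_{-t}U_0g_t)$, the inclusions follow.

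Now let $s$ be arbitrary and $v=Pug_ts$ with $u\in U_0$. For some scalar $\xi$,
$$
\mathbf v=\xi\,s^{-1}g_{-t}u^{-1}\mathbf e=\xi\,e^{t/\beta}s^{-1}(g_{-t}u^{-1}g_t)\mathbf e .
$$
The first expression gives $\|g_ts\mathbf v\|\asymp|\xi|$. The second gives $H(v)\asymp|\xi|e^{t/\beta}$, because $g_{-t}u^{-1}g_t\in U_0$. ∎

## 3. Neighbourhoods of infinity

The first paragraph of this section serves the convergent case. The other two serve the divergent case and do not depend on the first.

### 3.1. An upper bound for the volume

Let $\lambda(s\Gamma)$ be the length of a shortest non-zero vector of $sV(\mathbb Z)$.

**Proposition 3.1 (Volume near infinity).** *For all $\varepsilon>0$,*
$$
m\{\lambda^a\le\varepsilon\}\ll\varepsilon\,(1+|\log\varepsilon|)^{b-1}.
$$

*Proof.* We may assume that $\varepsilon$ is small. After enlarging $\omega$, fact (A) reads
$$
G=\bigcup_{n\in\mathbb N^r}Kz^n\omega\,\Xi\,\Gamma .
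$$
The group $K\cap B$ centralizes $T$. Left multiplication by $z^n$ scales the right Haar measure of $B$ by $e^{\rho(\log z^n)}$. So (C), applied to $G=KB$, gives $m_G(Kz^n\omega)\ll e^{-|n|}$.

The sets $z^n\omega z^{-n}$ stay in a fixed compact subset of $G$. The smallest eigenvalue of $z^n$ on $V$ is its eigenvalue on $\mathbf e$. The non-zero vectors of $\Xi V(\mathbb Z)$ are bounded away from $0$. By (2), it follows that $\lambda^a\gg\exp(-\sum\kappa_in_i)$ on $Kz^n\omega\Xi\Gamma$. Thus, for some $R=|\log\varepsilon|-O(1)\ge0$,
$$
m\{\lambda^a\le\varepsilon\}\ll\sum_{n\in\mathbb N^r:\ \sum\kappa_in_i\ge R}e^{-|n|}.
$$
Fix $n_{b+1},\dots,n_r$, and put $R'=R-\sum_{i>b}\kappa_in_i\le R$. The first $b$ coordinates contribute at most
$$
\sum_{j\in\mathbb N,\ j\ge R'}(j+1)^{b-1}e^{-j}\ll(1+R)^{b-1}e^{-R'}.
$$
The whole sum is therefore
$$
\ll(1+R)^{b-1}e^{-R}\prod_{i>b}\ \sum_{j\ge0}e^{-(1-\kappa_i)j}\ll(1+R)^{b-1}e^{-R}.\qquad∎
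$$

### 3.2. Disjoint boxes

**Lemma 3.2 (Disjointness).** *If $U_0$ is small enough, and $P_0$ is a small enough bounded open neighbourhood of $1$ in $P$, then the map*
$$
U_0\times\mathbb N^b\times P_0\to\Omega,\qquad(u,n,p)\mapsto uz^np\Gamma
$$
*is injective.*

*Proof.* Suppose that $uz^np\gamma=u'z^{n'}p'$ with $\gamma\in\Gamma$. By symmetry, assume $|n'|\ge|n|$. By (3),
$$
\gamma=p^{-1}w\,z^{n'-n}p',\qquad\text{where } w=z^{-n}u^{-1}u'z^n\in U_0^2 .
$$
Since $p'\mathbf e$ is a multiple of $\mathbf e$, formula (2) gives
$$
\gamma\mathbf e=e^{-(|n'|-|n|)/a}\,p^{-1}wp'\mathbf e .
$$
The scalar factor lies in $(0,1]$. Choose $\delta>0$ so that $0$ and $\mathbf e$ are the only points of $V(\mathbb Z)$ within $\delta$ of the segment joining them. If $U_0$ and $P_0$ are small, then $\|p^{-1}wp'\mathbf e-\mathbf e\|<\delta$. The non-zero lattice vector $\gamma\mathbf e$ is then within $\delta$ of the segment, so it equals $\mathbf e$. Hence $\gamma\in P$, so $w\in U\cap P=\{1\}$ and $u=u'$.

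Let $\ell=(\log|\xi_j|)_j$, where $(\xi_j)$ is a basis of the $\mathbb Q$-characters of $\mathbf P$. This homomorphism vanishes on the arithmetic group $\Gamma\cap P$. The linear map $\ell\circ\exp$ is injective on the span of the $Y_i$, $i\notin\theta$, which is the Lie algebra of the split centre of the Levi factor. Since
$$
\ell(z^{n'-n})=\ell(p)-\ell(p')
$$
and $n'-n$ is an integer vector, we get $n=n'$ if $P_0$ is small. Finally $\gamma=p^{-1}p'$ is close to $1$, so $\gamma=1$ by discreteness. None of the smallness conditions depends on $n$ or $n'$. ∎

Fix such $U_0$ and $P_0$. By (C), there is a right Haar measure $\nu$ on $P$ such that $m_G(ES)=\mu(E)\nu(S)$ for open sets $E\subset U$ and $S\subset P$. For $n\in\mathbb N^b$, left invariance of $m_G$ and (4) give
$$
m_G(Ez^nP_0)=m_G(z^{-n}Ez^nP_0)=e^{-|n|}\mu(E)\nu(P_0). \tag{5}
$$
The *boxes*
$$
D_n=U_0z^nP_0\Gamma/\Gamma\qquad(n\in\mathbb N^b)
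$$
are therefore pairwise disjoint open subsets of $\Omega$, with $m(D_n)=c_0e^{-|n|}$ for a constant $c_0>0$.

### 3.3. Overlaps

For $l\in\mathbb N^b$, let $D_{\ge l}$ be the union of the boxes $D_n$ with $n\in l+\mathbb N^b$. The next lemma is what replaces mixing.

**Lemma 3.3 (Stretching).** *For $l\in\mathbb N^b$, $\tau\ge|l|$ and any open set $F\subset\Omega$,*
$$
m(D_{\ge l}\cap g_\tau F)\le e^{-|l|}\,m(U_0^2F).
$$

*Proof.* Let $S$ be the set of $q\in\bigcup_{n\in l+\mathbb N^b}z^nP_0$ such that $q\Gamma\in U_0g_\tau F$. It is open in $P$. Since $U_0$ is symmetric, the image of $U_0S$ in $\Omega$ contains $D_{\ge l}\cap g_\tau F$. With $U_l=z^lU_0z^{-l}$, formula (4) gives
$$
m(D_{\ge l}\cap g_\tau F)\le m_G(U_0S)=e^{-|l|}m_G(U_lS).
$$
The set $U_lS=z^l\,U_0(z^{-l}S)$ is a left translate of a subset of $\bigcup_{n\in\mathbb N^b}U_0z^nP_0$. By Lemma 3.2 it injects into $\Omega$. By (3), its image lies in
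$$
U_lU_0\,g_\tau F\subset(g_\tau U_0g_{-\tau})^2g_\tau F=g_\tau U_0^2F .
$$
Hence $m_G(U_lS)\le m(U_0^2F)$. ∎

For an integer $k\ge1$, define the target
$$
A_k=\bigcup\{D_n:\ n\in\mathbb N^b,\ |n|=2k,\ n_1\ge k\}.
$$
The condition $n_1\ge k$ keeps a positive proportion of the boxes with $|n|=2k$, and allows us to stretch them all at once.

**Proposition 3.4 (Quasi-independence).** *Uniformly in $k,k'\ge1$ and $\tau\ge0$,*
$$
m(A_k)\asymp k^{b-1}e^{-2k},\qquad m(A_k\cap g_\tau A_{k'})\ll\big(m(A_k)+e^{-\tau/2}\big)\,m(A_{k'}).
$$

*Proof.* The set $A_k$ consists of $\binom{k+b-1}{b-1}$ disjoint boxes of measure $c_0e^{-2k}$. This gives the first estimate. Summing (5) with $E=U_0^3$ over the boxes of $A_{k'}$ shows that $m(U_0^2A_{k'})\ll m(A_{k'})$. We now apply Lemma 3.3 with $F=A_{k'}$.

If $\tau\ge2k$, take $l=n$ for each box $D_n$ of $A_k$. This gives $m(D_n\cap g_\tau A_{k'})\ll m(D_n)m(A_{k'})$, and we sum over $n$.

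If $\tau<2k$, take $l=(\lfloor\tau/2\rfloor,0,\dots,0)$. Then $A_k\subset D_{\ge l}$, so $m(A_k\cap g_\tau A_{k'})\ll e^{-\tau/2}m(A_{k'})$. ∎

## 4. Khintchine's theorem

From now on $t$ ranges over the integers $t\ge2$. For any fixed $c>0$, the substitution $u=e^{ct}$ and the monotonicity of $\psi$ show that
$$
I(\psi)<\infty\iff\sum_t\psi(e^{ct})^{a/\beta}(\log t)^{b-1}<\infty. \tag{6}
$$

### 4.1. Convergent sum

*Proof of Theorem 1.2 when $I(\psi)<\infty$.* Put $\eta_t=\psi(e^{t/(2\beta)})^{a/\beta}+t^{-2}$. Then $|\log\eta_t|\ll\log t$. By Proposition 3.1 and (6), the series $\sum_tm\{\lambda^a\le N\eta_t\}$ converges for every integer $N\ge1$. Since $g_t$ preserves $m$, the Borel–Cantelli lemma gives
$$
\lambda(g_ts\Gamma)^a/\eta_t\longrightarrow\infty\qquad\text{for almost every }s\in G. \tag{7}
$$

Suppose that $x=Ps$ is not rational and that (1) has infinitely many solutions $v$. Their heights tend to infinity, so $0<d(x,v)\to0$. By Lemma 2.2, each solution close enough to $x$ lies in $PU_0g_ts$ for an integer $t$ with $e^{-t}\asymp d(x,v)$. For this $t$,
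$$
\lambda(g_ts\Gamma)\ll e^{-t/\beta}H(v)\ll\psi(H(v))^{1/\beta}.
$$
If $H(v)\le e^{t/(2\beta)}$, the middle term is at most $e^{-t/(2\beta)}$. Otherwise, the last term is at most $\psi(e^{t/(2\beta)})^{1/\beta}$. In both cases $\lambda(g_ts\Gamma)^a\ll\eta_t$. This holds for arbitrarily large $t$, so $s$ belongs to the null set where (7) fails. ∎

### 4.2. Divergent sum

We first obtain approximations up to a constant depending on $x$. The choice of targets will then absorb that constant.

**Proposition 4.1.** *Let $k_t\ge1$ be integers with $\sum_tk_t^{b-1}e^{-2k_t}=\infty$. For almost every $x\in X(\mathbb R)$ there is $C>0$ such that, for infinitely many $t$, some $v\in X(\mathbb Q)$ satisfies*
$$
d(x,v)\le Ce^{-t},\qquad H(v)\le Ce^{t/\beta-2k_t/a}. \tag{8}
$$

*Proof.* Let $W$ be the Borel set of points with this property. Put $E_t=g_{-t}A_{k_t}$. By Proposition 3.4, $\sum m(E_t)=\infty$, and for $t'\le t$,
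$$
m(E_t\cap E_{t'})=m(A_{k_t}\cap g_{t-t'}A_{k_{t'}})\ll\big(m(E_t)+e^{-(t-t')/2}\big)m(E_{t'}).
$$
Write $\Sigma=\sum_{t=M}^Nm(E_t)$. The Cauchy–Schwarz inequality, applied to $\sum_{t=M}^N\mathbf 1_{E_t}$ as in Chung and Erdős [CE], gives
$$
m\Big(\bigcup_{t=M}^NE_t\Big)\ge\frac{\Sigma^2}{\sum_{t,t'=M}^Nm(E_t\cap E_{t'})}\gg\frac{\Sigma^2}{\Sigma^2+\Sigma}.
$$
Let $N\to\infty$ and then $M\to\infty$. Since $m$ is finite, $m(\limsup E_t)>0$.

Suppose that $s\Gamma\in E_t$ with $t$ large. Then $g_ts\gamma=uz^np$ for some $\gamma\in\Gamma$, $u\in U_0$, $p\in P_0$ and $n\in\mathbb N^b$ with $|n|=2k_t$. The rational point
$$
v=P\gamma^{-1}=Pu^{-1}g_ts
$$
is represented by the primitive vector $\mathbf v=\gamma\mathbf e$, and
$$
\|g_ts\mathbf v\|=\|uz^np\,\mathbf e\|\asymp e^{-2k_t/a}.
$$
Lemma 2.2 now gives (8) for $x=Ps$, with $C$ independent of $t$. Thus $W$ has positive measure.

Each element of $\mathbf G(\mathbb Q)$ is bi-Lipschitz on $X(\mathbb R)$, preserves $X(\mathbb Q)$, and changes heights by a bounded factor. So the preimage of $W$ in $G$ is right-invariant under $\mathbf G(\mathbb Q)$. By (B) and the continuity of translations in $L^1_{\rm loc}(G)$, its indicator function is almost everywhere constant. Hence $W$ has full measure. ∎

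*Proof of Theorem 1.2 when $I(\psi)=\infty$.* The sequence
$$
\eta_t=\min\big(1/t,\ \psi(e^{t/\beta})^{a/\beta}\big)
$$
is positive and non-increasing. We claim that $\sum\eta_t(\log t)^{b-1}=\infty$. If $\eta_t<1/t$ for all large $t$, this is (6). Otherwise $\eta_N=1/N$ for infinitely many $N$. For each of these, $\sum_{N/2<t\le N}\eta_t\ge1/2$, so even $\sum\eta_t$ diverges.

Choose $\varepsilon_t\in(0,1]$ tending to $0$ so slowly that $\sum\varepsilon_t\eta_t(\log t)^{b-1}=\infty$, and put
$$
k_t=\Big\lceil-\tfrac12\log(\varepsilon_t\eta_t)\Big\rceil .
$$
Then $k_t\ge\frac12\log t$ and $e^{-2}\varepsilon_t\eta_t\le e^{-2k_t}\le\varepsilon_t\eta_t$, so Proposition 4.1 applies.

Let $x$ be a non-rational point satisfying its conclusion, and let $v$ satisfy (8) with $t$ large. Then $H(v)\le e^{t/\beta}$, and
$$
d(x,v)H(v)^\beta\le C^{1+\beta}e^{-2k_t\beta/a}\le C^{1+\beta}\varepsilon_t^{\beta/a}\,\psi(e^{t/\beta})\le\psi(H(v)).
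$$
So $v$ solves (1). Since $0<d(x,v)\le Ce^{-t}$, infinitely many distinct solutions arise in this way. ∎

*Proof of Theorem 1.1.* The first assertion is part of Lemma 2.1. Theorem 1.2 with $\psi=1$ shows that the exponent is almost surely at least $\beta$. With $\psi(u)=\min(1,u^{-1/j})$ for $j=1,2,\dots$, it shows that almost every non-rational point has exponent at most $\beta+1/j$ for all $j$. ∎

## 5. Some examples

**The projective line.** Here $a=\beta=2$ and $b=1$. If $g_ts\Gamma\in D_n$, then $x=Ps$ lies within $O(e^{-t})$ of a rational point of height about $e^{(t-n)/2}$. Two distinct rational points of that height are at distance $\gg e^{n-t}$. The intervals around them can thus be dilated by a factor of order $e^n$ before they overlap. Lemmas 3.2 and 3.3 are the general form of this observation.

**Grassmannians.** Take the variety of $j$-planes in $\mathbb R^N$, with the Plücker height. Only the index $j$ lies outside $\theta$, so $b=1$ by Lemma 2.1. We have $\rho(Y_j)=j(N-j)$ and $\chi(Y_j)=j(N-j)/N$. Hence $\beta=N/(j(N-j))$ and $a=N$, and the relevant integral is $\int^\infty\psi(u)^{j(N-j)}\,du/u$.

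**The split quadric surface.** For $\mathbb P^1\times\mathbb P^1$ with the Segre height, $\rho(Y_i)=1$ and $\chi(Y_i)=1/2$ for $i=1,2$. Hence $\beta=1$ and $a=b=2$. The target $A_k$ has $k+1$ boxes, corresponding to different ways of sharing the height between the two factors. Their number accounts for the factor $\log\log u$ found for this quadric in [FKMS].

## 6. Conclusion

Disjointness bounds correlations from above, up to a constant. This is all that the zero–one statement of Theorem 1.2 needs. It does not give an asymptotic formula for the number of solutions, such as the one proved for Grassmannians in [PY]. It would be interesting to know whether such a formula can also be obtained without a spectral gap.
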